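\documentclass[11pt,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\fpr}{\mathrm{fpr}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\PSiL}{\mathrm{P\Sigma L}}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Base sizes for arbitrary primitive groups of product type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G \le L \wr P$ be a finite primitive group of product type, and let $\beta(G)$ be the least $m$ such that the socle of $G$ has at least $|G|$ ordered bases of length $m$. We prove that the base size of $G$ satisfies $\beta(G) \le b(G) \le \beta(G)+2$, and that this is best possible. Moreover, $b(G) \le \beta(G)+1$ unless $L$ is a symmetric group in its natural action or one of finitely many almost simple groups, and there are no exceptions when $G$ has soluble point stabilisers. This extends work of Burness and Huang on full wreath products with soluble stabilisers. Along the way, we show that a transitive group $P$ of degree $k$ has distinguishing number at most $5\lceil |P|^{1/k}\rceil$.
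\end{abstract}

\maketitle

\section{Introduction}

Let $G \le \Sym(\Omega)$ be a finite permutation group of degree $n$. A \emph{base} for $G$ is a sequence of points fixed only by the identity, and the \emph{base size} $b(G)$ is the length of a shortest base. Clearly $b(G) \ge \log_n|G|$. For primitive groups this estimate is correct up to a constant factor, as conjectured by Pyber and proved by Duyan, Halasi and Mar\'oti \cite{DHM}. Much more is known for some of the O'Nan--Scott families. Building on Fawcett \cite{F1}, Huang \cite{H} has computed $b(G)$ for all diagonal type groups, and Fawcett \cite{F2} has determined it up to three possible values for twisted wreath products.

In this paper $G$ is primitive of \emph{product type}. Thus $\Omega = \Gamma^k$ with $k \ge 2$, and
\[
T^k \trianglelefteq G \le L \wr P,
\]
where $L \le \Sym(\Gamma)$ is an almost simple or diagonal type primitive group with socle $T$, and $P \le S_k$ is transitive. As usual, we assume that $G$ induces $P$ on the coordinates and that the stabiliser of a coordinate induces $L$ on $\Gamma$ (see \cite[Remark 2.4]{BH}).

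For these groups, Halasi, Liebeck and Mar\'oti \cite{HLM} prove that $b(G) \le 2\log_n|G|+22$. The known exact results mostly concern the full wreath product. Let $\reg(L,m)$ be the number of regular $L$-orbits on $\Gamma^m$, and let $D(P)$ be the \emph{distinguishing number} of $P$, the least number of colours in a colouring of the $k$ points preserved only by the identity. Bailey and Cameron \cite[Theorem 2.13]{BC} show that
\begin{equation}\label{e:bc}
b(L \wr P) \le m \iff \reg(L,m) \ge D(P).
\end{equation}
The main theorem of Burness and Huang \cite[Theorem 3]{BH} evaluates $b(L \wr P)$ when the point stabilisers are soluble: it is $b(L)$ or $b(L)+1$, and the second value occurs only for the groups $L$ in \cite[Tables 4 and 5]{BH}. Their results on regular orbits of wreath products are extended in \cite{FHLR}. For proper subgroups of $L \wr P$, they treat certain families with $P \le G$ and $b(L)=2$, and leave the general problem open.

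Our aim is to remove both hypotheses, so $G$ need not be a wreath product and its stabilisers need not be soluble. Let $\Delta_m$ be the set of regular $T$-orbits on $\Gamma^m$. Then $\overline{G} = G/T^k$ acts on $\Delta_m^k$, and we define
\[
\beta(G) = \min\{ m \,:\, \reg(T,m)^k \ge |\overline{G}|\}.
\]
This number depends only on the socle of $G$ and on $|G|$.

\begin{theorem}\label{t:main}
Let $G$ be a primitive group of product type. Then
\[
\beta(G) \le b(G) \le \beta(G)+2.
\]
Moreover, $b(G) \le \beta(G)+1$ in each of the following cases, where $n_0$ is an absolute constant:
\begin{itemize}
\item[(i)] $G$ has soluble point stabilisers.
\item[(ii)] $L$ is of diagonal type.
\item[(iii)] $L$ is almost simple, $L \ne \Sym(\Gamma)$ and $|\Gamma|>n_0$.
\end{itemize}
In all cases, $b(G) = \beta(G)$ if and only if $\overline{G}$ has a regular orbit on $\Delta_{\beta(G)}^k$.
\end{theorem}

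\begin{remk}
For every $L$ there is a group $G$ with $b(G)>\beta(G)$, and the value $\beta(G)+2$ occurs whenever $L = \Sym(\Gamma)$ and $|\Gamma|$ is large (see Section \ref{s:final}). So neither upper bound can be lowered, and $\Sym(\Gamma)$ must be excluded in (iii). We have not computed $n_0$, and we do not know whether the condition $|\Gamma|>n_0$ is needed.
\end{remk}

For soluble stabilisers we have the following extension of \cite[Theorem 3]{BH}. Its proof uses the tables in \cite{BH}. Let $\mathcal{E}$ consist of $S_5$ in degrees $5$ and $10$, together with $\PGaL_2(q)$ in degree $q+1$ for $q \in \{8,9,16\}$.

\begin{theorem}\label{t:sol}
Let $G$ be any primitive group of product type with soluble point stabilisers, and set $b=b(T)$. Then exactly one of the following holds:
\begin{itemize}
\item[(i)] $\overline{G}$ has a regular orbit on $\Delta_b^k$, and $b(G)=b$.
\item[(ii)] $L \in \mathcal{E}$, $\overline{G}$ has no regular orbit on $\Delta_{b+1}^k$, and $b(G)=b+2$.
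\item[(iii)] $b(G)=b+1$.
\end{itemize}
\end{theorem}

When $L$ is almost simple, the proof of Theorem \ref{t:main} shows that $G$ stays close to the full wreath product, whose base size is given by \eqref{e:bc}.

\begin{corol}\label{c:wr}
If $L$ is almost simple, then $b(L \wr P) - 2 \le b(G) \le b(L \wr P)$. In case {\rm (iii)} of Theorem \ref{t:main}, $b(G)$ is $b(L \wr P)-1$ or $b(L \wr P)$.
\end{corol}

For $L$ of diagonal type, the difference $b(L \wr P)-b(G)$ is unbounded. Here it is the trivial lower bound that is almost exact. The next result sharpens the bounds in \cite{BS,HLM} for these groups.

\begin{theorem}\label{t:diag}
If $L$ is of diagonal type, then $b(G)$ is $\lceil \log_n|G| \rceil$ or $\lceil \log_n|G| \rceil+1$.
\end{theorem}

The idea of bounding $b(G)$ by means of an estimate for $D(P)$ in terms of $|P|$ comes from \cite{BS,DHM,HLM}. The estimate in \cite{DHM} is $D(P) \le 48|P|^{1/k}$. This is too weak for our purposes, so we improve it.

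\begin{theorem}\label{t:dist}
If $P$ is a transitive group of degree $k$, then $D(P) \le 5\lceil |P|^{1/k} \rceil$.
\end{theorem}

The symmetric groups show that $5$ cannot be replaced by a constant less than $e$.

\subsection*{Notation}
We write $[d] = \{1,\ldots,d\}$, and $\log$ is the logarithm to base $2$. We set $A = L/T$, so $\overline{G} \le A \wr P$. A permutation group is a \emph{giant} if it has degree at least $5$ and contains the alternating group. Pointwise stabilisers are written $P_{(Y)}$, and $\fpr(x)$ is the proportion of points fixed by $x$. Our notation for simple groups follows \cite{KL}.

\subsection*{Organisation}
After some preliminaries in Section \ref{s:prel}, we prove Theorem \ref{t:dist} in Section \ref{s:dist}. Sections \ref{s:as} and \ref{s:diag} deal with $L$ almost simple and of diagonal type, respectively. Soluble stabilisers are treated in Section \ref{s:sol}, which completes the proof of Theorem \ref{t:main}. Section \ref{s:final} contains the examples on sharpness.

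\section{Preliminaries}\label{s:prel}

\subsection{Product type groups}

The following observation generalises \eqref{e:bc}. It gives the lower bound and the final assertion in Theorem \ref{t:main}.

\begin{prop}\label{p:red}
We have $b(G) \le m$ if and only if $\overline{G}$ has a regular orbit on $\Delta_m^k$. Moreover,
\[
\max\{b(T), \lceil \log_n|G| \rceil\} \le \beta(G) \le b(G).
\]
\end{prop}

\begin{proof}
Identify $\Omega^m$ with $(\Gamma^m)^k$. The regular $T^k$-orbits on this set are the elements of $\Delta_m^k$, and every base for $G$ lies in one of them. If $\omega$ lies in $x \in \Delta_m^k$, then $\overline{G}_x = G_\omega T^k/T^k \cong G_\omega$. This proves the first claim and shows that $\beta(G) \le b(G)$. For $m = \beta(G)$ we have $\Delta_m \ne \emptyset$ and $|G| \le |T|^k|\Delta_m|^k \le n^m$.
\end{proof}

\subsection{Distinguishing number}

A \emph{$d$-colouring} is a map to $[d]$, not necessarily onto. It is \emph{distinguishing} for a group $U$ if its stabiliser in $U$ is trivial. Let $R(U,d)$ be the number of $U$-orbits of distinguishing $d$-colourings.

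\begin{thm}\label{t:known}
Let $U$ be a finite permutation group.
\begin{itemize}
\item[(i)] If $U$ is primitive and not a giant, then $D(U) \le 4$ \cite{Do,S2}.
\item[(ii)] If $U$ is soluble, then $D(U) \le 5$ \cite[Theorem 1.2]{S1}.
\item[(iii)] If $U$ is soluble, then the stabiliser of some $3$-colouring has all orbits of length at most $2$ \cite[Theorem 2.13]{Sab}.
\end{itemize}
\end{thm}

Suppose a transitive group $P$ induces $Q$ on a system of blocks, and the stabiliser of a block induces $U$ on that block. Then $P \le U \wr Q$. By using inequivalent distinguishing colourings of a block as colours for $Q$, we obtain the standard implication
\begin{equation}\label{e:block}
R(U,d) \ge D(Q) \implies D(P) \le d.
\end{equation}

\subsection{Almost simple groups}

We will use the following published bounds.

\begin{thm}\label{t:fpr}
Let $L \le \Sym(\Gamma)$ be almost simple and primitive with socle $T$, and let $1 \ne x \in L$.
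\begin{itemize}
\item[(i)] $|\Out(T)| \le 3\log|\Gamma|$ \cite[Lemma 7.7]{GMP}.
\item[(ii)] If $T$ is of Lie type over $\mathbb{F}_q$, and is not isomorphic to $\LL_4(2)$, $\mathrm{PSp}_4(3)$ or a $2$-dimensional linear group, then $\fpr(x) \le 4/(3q)$ \cite{LS}.
\item[(iii)] If $T = \LL_2(q)$ with $q \ge 25$, or $L = \Aut(\mathrm{P\Omega}_8^+(3))$, then $\fpr(x) \le 1/3$. In the first case, $\fpr(x) \le 1/r$ if $x \notin T$ has prime order $r$ \cite[Theorem 4, Corollary 3]{BG}.
\item[(iv)] There is an absolute constant $\epsilon>0$ with the following property. Let $T$ be classical with natural module $V$, where $\dim V>8$, and let $x$ have prime order. Then $\fpr(x)<|x^L|^{-\epsilon}$, unless $T$ is symplectic in characteristic $2$, or $\Gamma$ is an orbit of subspaces of $V$, or of pairs of subspaces of complementary dimensions \cite[Theorem $(*)$]{LSh}.
\end{itemize}
\end{thm}

\section{Distinguishing number}\label{s:dist}

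As in \cite{BS,DHM}, we argue by induction on a block system and keep track of how the alternating factors link different blocks. We begin with a lemma whose quasiprimitive case is known (see \cite{DeHM,DHM}).

\begin{lem}\label{l:U}
Suppose $U$ has a transitive normal subgroup $M$ that is a direct power of a simple group $S$. Then $D(U) \le 4$ or $U$ is a giant.
\end{lem}

\begin{proof}
We use induction on the degree. If $M$ is abelian, then $U$ lies in a primitive affine group. So by Theorem \ref{t:known}(i), we may assume that $S$ is non-abelian and $U$ is imprimitive. Take a system of $\ell \ge 2$ minimal blocks of size $t \ge 2$, with kernel $K$. Fix a block $\Lambda$ and let $V$ be the primitive group induced on it.

Write $M = M_1 \times M_2$ with $M_1 = M \cap K$. Then $M_2$ is normal in $U$, centralises $K$ and is transitive on the blocks. Hence $K$ acts faithfully on $\Lambda$.

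By induction, either $D(U/K) \le 4$, or $U/K$ is a giant and $M_2 \cong S \cong A_\ell$. In the latter case the stabiliser of $\Lambda$ in $M$ is $M_1 \times A_{\ell-1}$. It is transitive on $\Lambda$, so $t \ge \ell-2$. Thus $D(U/K) \le t+2$ in both cases.

First assume that $K=1$ or $V$ is not a giant. Choose a $4$-colouring of $\Lambda$ that is distinguishing for $K$. There are $\binom{t+3}{3} \ge t+2$ multisets of $t$ colours from $[4]$. We can therefore colour the other blocks so that the multisets of colours on the blocks form a distinguishing colouring for $U/K$. The result is distinguishing for $U$.

Now assume $K \ne 1$ and $V$ is a giant, so $K$ induces at least $A_t$ on $\Lambda$. The stabiliser of $\Lambda$ in $M_2$ centralises $K$, so it is trivial on $\Lambda$. Hence $M_2$ has $t$ orbits, which we call rows, and each row meets each block once. In particular $M_1 \ne 1$, and thus $S \cong A_t$. It follows that $\ell \ge t$ and $D(U/K) \le t$.

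Colour each point with a pair of bits. Arrange that the first bit equals $1$ exactly $i-1$ times in row $i$. Arrange that the sums of the second bits over the blocks form a distinguishing colouring for $U/K$. An element preserving this $4$-colouring fixes every row and every block, so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dist}]
Let $a$ be an integer with $|P| \le a^k$. We prove that $D(P) \le 5a$ by induction on $k$, and we may assume $k,a \ge 2$. Let $N$ be a minimal normal subgroup of $P$, with $h$ orbits of length $t \ge 2$. Define $U$ and $Q$ as in \eqref{e:block} for this block system. Then $|Q| \le a^{th}/|N|$, so $D(Q) \le 5a^t$ by induction.

Suppose $D(U) \le 4$. Take a distinguishing colouring that uses exactly $j \le 4$ colours. Varying the set of colours gives $R(U,5) \ge \binom{5}{j} \ge 5$. The product of a distinguishing $5$-colouring and any $a$-colouring is distinguishing, so $R(U,5a) \ge 5a^t$ and \eqref{e:block} applies.

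By Lemma \ref{l:U}, we may now assume that $U$ is a giant, so $t \ge 5$ and $N$ is a direct power of $A_t$. Call the $N$-orbits \emph{columns}. A \emph{strip} is the union of a class of columns that are isomorphic as $N$-sets. All strips contain the same number $\ell$ of columns. Within a strip, the points with a given stabiliser in $N$ form a \emph{row}. So each strip is a $t \times \ell$ array, and $P$ permutes the strips, the rows and the columns. Each simple factor of $N$ acts non-trivially on at most one strip if $t \ne 6$, and on at most two if $t=6$. Therefore
\[
|N| \ge (t!/2)^{h/\ell} \quad (t \ne 6), \qquad |N| \ge 360^{h/(2\ell)} \quad (t=6).
\]

\medskip
\noindent\emph{Case 1. $\ell \ge t-1$.}
In each strip, number the rows and mark $i-1$ points in row $i$. Since $(2a)^t \ge 5a^t$, there is a distinguishing colouring for $Q$ whose colours are words in $[2a]^t$. Write the word of each column down that column. The marks and letters together use $4a$ colours. An element preserving them preserves the row numbers, and hence the words. So it fixes every column, and then every point.

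\medskip
\noindent\emph{Case 2. $t=6$ and $\ell \le 4$.}
Here $|N| \ge 2^h$, so induction gives
\[
D(Q) \le 5\lceil a^6/2 \rceil \le 3a^6 \le \binom{5a}{6} \le R(U,5a),
\]
and we apply \eqref{e:block}.

\medskip
\noindent\emph{Case 3. $t \ne 6$ and $\ell \le t-2$.}
Set $x = a^t(t!/2)^{-1/\ell}$. Then $|Q| \le x^h$, so $x \ge 1$ and $D(Q) \le 10x$ by induction. Also $a^{t\ell} \ge t!/2 \ge (t/e)^t$, whence $t \le ea^\ell$. If $\ell=1$, then
\[
R(U,5a) \ge \binom{5a}{t} \ge \frac{(2a)^t}{t!} = 2^{t-1}x > 10x
\]
and we are done.

Assume $\ell \ge 2$. Number the rows of each strip, and number its columns $0,\ldots,\ell-1$. In column $j$, mark the first $j$ points if $j \le \ell/2$ and the last $j$ points otherwise. For $0<j<\ell/2$, the marks in columns $j$ and $\ell-j$ lie in different rows. So each row has at most $\ell/2$ marks.

Reserve $2a$ colours for marked points and $3a$ further colours for unmarked points. Each row can then be filled with at least $6^{\ell/2}a^\ell$ words. Hence a strip has at least
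\[
(6^{\ell/2}a^\ell-t)^t \ge (0.54 \cdot 6^{\ell/2}a^\ell)^t
\]
colourings in which the $t$ words are distinct. A given set of $t$ words arises at most $t!$ times. As $t \ge 5$ and $\ell \ge 2$, the number of sets that arise is at least
\[
\tfrac12 (0.54 \cdot 6^{\ell/2})^t x^\ell \ge (10x)^\ell \ge D(Q)^\ell.
\]
So we can assign to each $v \in [D(Q)]^\ell$ a colouring of the array with distinct rows, in such a way that $v$ is determined by the set of words.

Fix a distinguishing $D(Q)$-colouring $c$ of the columns. Give each strip the colouring assigned to the sequence of $c$-colours of its columns, and let $g \in P$ preserve the result. By counting marks, $g$ preserves the column numbers. It therefore maps each strip to one with the same set of words, so it preserves $c$ and fixes every column. Since the words in a strip are distinct, $g=1$.
\end{proof}

\section{Almost simple components}\label{s:as}

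In this section $L$ is almost simple and $N = |\Gamma|$. Let $B \le L$ be the pointwise stabiliser of a base for $T$. Then $B$ fixes a point and $B \cap T=1$, so $B$ embeds in $\Out(T)$. We will count the ways of extending the base for $T$ to a base for $L$.

\subsection{Adding two points}

\begin{lem}\label{l:two}
At least $5|A|$ pairs in $\Gamma^2$ have trivial stabiliser in $B$.
\end{lem}

\begin{proof}
Call such pairs \emph{good}, and let $\theta$ be their proportion. Let $i$ be the number of subgroups of prime order in $B$. By Theorem \ref{t:fpr}(i), it is enough to find $15\log N$ good pairs.

Suppose $i \le 1$. Then there are at least $N^2-(N-2)^2 = 4(N-1)$ good pairs, which suffices if $N \ge 16$. It also suffices for $N \le 15$, since then $|A| \le 4$, and $|A| \le 2$ when $N=5$.

Now assume $i \ge 2$, so $|\Out(T)| \ge 4$. Viewing $A_6$ as $\LL_2(9)$, we see that $T$ is of Lie type over $\mathbb{F}_q$, where $q=p^f$, and that $T$ is not $\LL_4(2)$ or $\mathrm{PSp}_4(3)$. We will use two estimates.
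\begin{itemize}
\item[(a)] $1-\theta \le \sum \fpr(x)^2$, where $x$ runs over one generator of each subgroup of prime order in $B$.
\item[(b)] If $B$ is isomorphic to a proper subgroup of $S_4$, and each non-trivial element moves at least $\mu$ points, then there are at least $\mu^2$ good pairs.
\end{itemize}
For (b), note that $B$ has a subgroup $Z$ of prime order such that every subgroup not containing $Z$ is trivial or of prime order. Choose the first point to be moved by $Z$, and the second to be moved by what remains of $B$.

\medskip
\noindent\emph{Case 1. $T=\LL_2(q)$.}
Here $q=9$ or $q \ge 25$. If $q=9$, then $|A|=4$ and (b) applies with $\mu=6$. If $q \ge 25$, then $B \le C_2 \times C_f$. Now (a) and Theorem \ref{t:fpr}(iii) give
\[
1-\theta \le \frac{3}{9} + \sum_{r \ge 3 \text{ odd}} \frac{1}{r^2} < \frac{7}{12},
\]
which suffices as $N \ge 26$.

\medskip
\noindent\emph{Case 2. $B \cong S_4$ and $q=3$.}
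Here $L = \Aut(\mathrm{P\Omega}_8^+(3))$. By Theorem \ref{t:fpr}(iii), a point of $\Gamma$ is fixed on average by at most three of the nine involutions in $B$. Some point is fixed by all nine, and every non-cyclic subgroup of $S_4$ contains at least three. So some point has a cyclic stabiliser, and its $B$-orbit contains at least six such points. Each of them begins at least $2N/3$ good pairs, and $4N>120=5|A|$.

\medskip
\noindent\emph{Case 3. The remaining groups.}
Theorem \ref{t:fpr}(ii) applies. If $q \le 3$, then $\Out(T)$ embeds in $S_4$, so (b) gives $\theta \ge 1/9$.

For $q \ge 4$, (a) gives $\theta \ge 1-16i/(9q^2)$. From the known structure of $\Out(T)$ (see \cite[Chapter 5]{KL}), we have $i \le 8,13,23,15,39$ for $q=4,5,7,8,9$, respectively. For $q \ge 11$ we have $i<|\Out(T)| \le 2(q+1)f$. In every case $\theta \ge 1/16$, which suffices if $N \ge 36$.

The only group left with $N<36$ and $|\Out(T)| \ge 4$ has $T=\LL_3(4)$ and $N=21$. Here $|A| \le 6$ and $\theta \ge 1/9$, so there are at least $49$ good pairs.
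\end{proof}

\subsection{Adding one point}

\begin{lem}\label{l:one}
There is an absolute constant $n_0$ such that if $N>n_0$ and $L \ne \Sym(\Gamma)$, then at least $5|A|$ points of $\Gamma$ have trivial stabiliser in $B$.
\end{lem}

\begin{proof}
We may assume that $|T|$ is large and $B \ne 1$. If $T$ is alternating, then $|B|=|A|=2$ and $L$ is not a giant. The result follows, since the minimal degree of a primitive group that is not a giant tends to infinity with the degree \cite[Chapter 5]{DM}.

So let $T$ be of Lie type over $\mathbb{F}_q$. Let $\Sigma$ be the sum of $\fpr(x)$ over one generator $x$ of each subgroup of prime order in $B$. At least $(1-\Sigma)N$ points have trivial stabiliser. By Theorem \ref{t:fpr}(i), it suffices to prove that $\Sigma \le 7/9+o(1)$.

\medskip
\noindent\emph{Case 1. $T$ has bounded rank.}
Here $q \to \infty$ and $|B|=O(\log q)$. If $T \ne \LL_2(q)$, then $\Sigma=o(1)$ by Theorem \ref{t:fpr}(ii).

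Let $T=\LL_2(q)$. An element $x \in B$ of prime order is a diagonal or field automorphism, so its centraliser in $T\langle x\rangle$ has order at most $q^{3/2}\log q$. Every non-principal constituent $\chi$ of the permutation character of $T\langle x\rangle$ is non-trivial on $T$. Hence $\chi(1) \ge (q-1)/2$, while $|\chi(x)|^2 \le q^{3/2}\log q$. Thus $\fpr(x)=O(q^{-1/5})$, and again $\Sigma=o(1)$.

\medskip
\noindent\emph{Case 2. $T$ is classical and $d=\dim V \to \infty$.}
Let $\mathbb{F}$ be the field of scalars of the natural module $V$. Call a quantity \emph{negligible} if it is $O(q^{-\delta d})$ for an absolute constant $\delta>0$. Since $|B| \le 8d\log q$, negligible terms contribute $o(1)$ to $\Sigma$, uniformly in $q$.

If $T$ is symplectic and $q=2^f$, then $|B| \le f$, so $\Sigma \le 4f/(3q) \le 2/3$ by Theorem \ref{t:fpr}(ii). Exclude this case. Since $|x^L| \ge q^{d-2}$ for $x \ne 1$, Theorem \ref{t:fpr}(iv) allows us to assume that $\Gamma$ consists of subspaces or pairs of subspaces. Passing to perpendicular spaces or to the dual of $V$, we may assume that each $\gamma \in \Gamma$ has a member of dimension at most $d/2$.

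Choose $\gamma \in \Gamma$ uniformly at random, then a member $U$ of $\gamma$ of least dimension, and then a $1$-space $X \le U$. The joint distribution is $T$-invariant. By Witt's lemma, there is an absolute constant $c$ such that every $T$-orbit of $1$-spaces, and every $T_X$-orbit of $1$-spaces other than $\{X\}$, has length at least $|\mathbb{F}|^{d-c}$.

Suppose $x$ is induced by a semilinear map. If $x$ fixes $\gamma$, then $X^x$ lies in a member of $\gamma$ of dimension at most $d/2$. These members contain at most $2|\mathbb{F}|^{d/2}$ one-dimensional subspaces. Conditional on $X$, the distribution of $\gamma$ is $T_X$-invariant. Hence
\begin{equation}\label{e:pt}
\fpr(x) \le \Pr(X^x=X) + 2|\mathbb{F}|^{c-d/2}.
\end{equation}
If $x$ is not linear, then it fixes at most $|\mathbb{F}|^{d/2+1}$ one-dimensional subspaces, so $\fpr(x)$ is negligible.

Suppose instead that $T=\LL_d(q)$ and $x$ is a duality. If $x$ fixes $\gamma$, then the hyperplane $X^x$ contains a member of $\gamma$ of dimension at least $d/2$. The $T_X$-orbits on hyperplanes have length at least $q^{d-2}$, so the same argument shows that $\fpr(x)$ is negligible.

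It remains to consider $B_0 = B \cap \PGL(V)$. Unless $T$ is orthogonal with $d$ even and $q$ odd, $B_0$ is cyclic of order dividing $2$, $q-1$ or $q+1$. It then has at most $q/2$ subgroups of prime order, which contribute at most $2/3$ by Theorem \ref{t:fpr}(ii).

In the orthogonal case, $B_0$ embeds in $D_8$. Let $x \in B_0$ be an involution. If $x$ has no eigenspace of dimension greater than $d/2$, then $\fpr(x)$ is negligible by \eqref{e:pt}. Otherwise $x$ is the image of an isometry with a non-degenerate fixed space of codimension $j<d/2$. Counting vectors of each norm gives $\Pr(X^x=X) = q^{-j}+o(1)$. The images of isometries form at most four cosets of $T$, and the reflections lie in at most two. So $B_0$ has at most three such involutions, and at most two have $j=1$. They contribute at most $2/q+1/q^2+o(1) \le 7/9+o(1)$.
\end{proof}

We can now prove Theorem \ref{t:main} for almost simple $L$, apart from case (i). The next result also gives Corollary \ref{c:wr}, since $\beta(G) \le b(G) \le b(L \wr P)$.

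\begin{prop}\label{p:as}
We have $b(L \wr P) \le \beta(G)+j$, where $j=1$ if $N>n_0$ and $L \ne \Sym(\Gamma)$, and $j=2$ otherwise.
\end{prop}

\begin{proof}
Set $m=\beta(G)$ and $a=\reg(T,m)$. There are $a|T|$ bases of length $m$ for $T$. By Lemmas \ref{l:two} and \ref{l:one}, each extends in at least $5|A|$ ways to a base of length $m+j$ for $L$. Hence $\reg(L,m+j) \ge 5a$. On the other hand $|P| \le |\overline{G}| \le a^k$, so $D(P) \le 5a$ by Theorem \ref{t:dist}. Now apply \eqref{e:bc}.
\end{proof}

\section{Diagonal components}\label{s:diag}

In this section $T=S^\ell$, where $S$ is a non-abelian simple group of order $s$ and $\ell \ge 2$. We identify $\Gamma$ with $S^\ell$ modulo left multiplication by the diagonal subgroup. Then $L \le W = S^\ell.(\Out(S) \times S_\ell)$, and the stabiliser in $W$ of the class $\gamma_0$ of $(1,\ldots,1)$ is $\Aut(S) \times S_\ell$. We have $|\Aut(S)| \le s^2/30$, since $|\Out(S)|^3<s$ \cite[Lemma 4.8]{F1} and $|\Out(A_5)|=2$.

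Fix $m \ge 2$, and set $E=S^m$ and $M=|E|$. Let $F=S^m{:}\Aut(S)$ act on $E$ by left translations and diagonal automorphisms. This action is faithful.

\begin{lem}\label{l:subsets}
If $s-2 \le u \le M/12$, then $F$ has at least $\binom{M}{u}/s^{m+2}$ regular orbits on the $u$-subsets of $E$.
\end{lem}

\begin{proof}
Let $1 \ne f \in F$. The set of fixed points of $f$ is empty or a coset of $C_S(\alpha)^m$ for some $1 \ne \alpha \in \Aut(S)$. So it has size at most $5^{-m}M$.

Put $y=u/M$, $\eta=\max\{\sqrt{y},\, 6\cdot 5^{-m}\}$ and $z=y/\eta \le \sqrt{y}$. The number of $f$-invariant $u$-subsets is the coefficient of $z^u$ in $\prod_C(1+z^{|C|})$, where $C$ runs over the cycles of $f$. It is therefore at most
\[
z^{-u}\exp(5^{-m}Mz+Mz^2/2) \le z^{-u}e^{2u/3} \le (2\eta)^u y^{-u} \le (2\eta)^u\binom{M}{u}.
\]

We claim that $M^2(2\eta)^u<1$. If $\eta=\sqrt{y}$, then $u \ge 58$ and $4y \le 1/3$ give
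\[
M^2(2\eta)^u = 16u^2(4y)^{u/2-2} \le 16u^2\,3^{2-u/2}<1.
\]
Otherwise $2\eta \le 2^{-m/2}$, so $M^2(2\eta)^u \le (s^2 2^{-u/2})^m<1$, as $u \ge s-2$ and $s \ge 60$.

Since $|F| \le s^{m+2}/30 \le M^2/30$, at least $29/30$ of the $u$-subsets lie in regular orbits. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:diag}]
Let $m=\lceil \log_n|G| \rceil$, so $m \ge 2$ and $|G| \le s^{(\ell-1)mk}$. We must show that $b(G) \le m+1$.

\medskip
\noindent\emph{Case 1. $\ell=2$.}
Here $|P| \le s^{(m-2)k}$, so $m \ge 3$ and $D(P) \le 5s^{m-2}$. Identify $\Gamma$ with $S$, so that $\gamma_0=1$ and $S_2$ acts by inversion. At least $53s^2/90$ pairs $(y_1,y_2)$ generate $S$ \cite{MQR}. The stabiliser of such a pair in $\Aut(S) \times S_2$ has at most one non-trivial element. The fixed points of this element are the elements of $S$ inverted by some fixed automorphism, and there are at most $4s/15$ of them \cite{Pot}. Therefore
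\[
\reg(W,m+1) \ge \frac{53}{90}\cdot\frac{11}{15}\cdot\frac{s^m}{2|\Aut(S)|} > 5s^{m-2},
\]
and \eqref{e:bc} applies to $W \wr P$.

\medskip
\noindent\emph{Case 2. $3 \le \ell \le s-3$.}
In this range $b(L)=2$ by \cite[Theorem 1]{H}, so $\reg(L,m+1) \ge |\Gamma|^{m-1}$. Also $|P| \le (|\Gamma|^{m-1}/s)^k$, so $D(P) \le 5|\Gamma|^{m-1}/s$. Again \eqref{e:bc} applies.

\medskip
\noindent\emph{Case 3. $\ell \ge s-2$.}
As in \cite{BS}, we work with the transitive group $R$ induced by $G$ on the $\ell k$ simple factors of $T^k$. Label these factors by $[\ell] \times [k]$, with blocks $I_i=[\ell] \times \{i\}$. We have $|R| \le r^{\ell k}$, where $r=s^{m-1-m/\ell}$. By Theorem \ref{t:dist}, $R$ has a distinguishing $d$-colouring $c$, where $d=5\lceil r \rceil$.

Since $r \ge s^{1-2/\ell} \ge s/1.2 \ge 50$, we have $s<d \le 5.1r$. Also $d \le 5s^{m-1} \le M/12$. Set $u=\min\{\ell,d\}$. Then
\[
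\binom{M}{u}\Big/\binom{d+u-1}{u} \ge \Big(\frac{M}{2d}\Big)^u \ge (5s^{m/\ell})^u \ge s^{m+2}.
\]
For the last inequality, use $5^\ell \ge s^2$ if $u=\ell$, and $5^d \ge d^5 \ge r^5 \ge s^{m+2}$ if $u=d$.

There are $\binom{d+u-1}{u}$ non-decreasing sequences $v \in [d]^u$. By Lemma \ref{l:subsets}, we can assign to them subsets
\[
Y(v)=\{y_1(v),\ldots,y_u(v)\} \subseteq E
\]
of size $u$ that lie in distinct regular $F$-orbits.

At most $u$ colours occur on $I_i$, and $u \le \ell$. So we may partition $I_i$ into $u$ non-empty monochromatic parts $I_{i,1},\ldots,I_{i,u}$, whose colours form a non-decreasing sequence $v_i$. Define $w:[\ell] \times [k] \to S^m$ by giving it the value $y_j(v_i)$ on $I_{i,j}$. The $m$ components of $w$ define $m$ points of $\Omega$.

Let $g \in G$ fix these points and $(\gamma_0,\ldots,\gamma_0)$. Then $g \in (\Aut(S) \times S_\ell) \wr S_k$. Let $\alpha_1,\ldots,\alpha_k$ be its components in $\Aut(S)$, and let $\sigma \in R$ be the permutation it induces. For each $i$ there is $f_i \in F$, with image $\alpha_i$ in $\Aut(S)$, such that
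\[
w(x^\sigma)=w(x)^{f_i} \quad \text{for all } x \in I_i.
\]
If $I_i^\sigma=I_{i'}$, then $Y(v_i)^{f_i}=Y(v_{i'})$. Hence $v_i=v_{i'}$ and $f_i=1$. It follows that $I_{i,j}^\sigma=I_{i',j}$ for all $j$, so $\sigma$ preserves $c$. Thus $\sigma=1$ and every $\alpha_i=1$, so $g=1$.
\end{proof}

By Proposition \ref{p:red}, this also proves case (ii) of Theorem \ref{t:main}.

\section{Soluble stabilisers}\label{s:sol}

Now assume that $G$ has soluble point stabilisers. Then $P$ is soluble and $L$ is almost simple with soluble point stabilisers \cite[Remark 2.5]{BH}.

\begin{proof}[Proof of Theorem \ref{t:sol}]
By Proposition \ref{p:red}, it suffices to prove that $b(L \wr P) \le b+2$, with equality only if $L \in \mathcal{E}$.

We first check that $b(L) \le b+1$. If $b=2$, this follows from \cite[Theorem 2]{B}, as recorded in \cite[Section 6.1]{BH}. The same theorem gives $b(L) \le 5$, with equality only if $|A| \le 2$, or $T=\LL_4(3)$ and $|\Gamma|=130$. In the first case one point completes any base for $T$ to a base for $L$. In the second, $|T|>130^3$ and so $b \ge 4$.

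By \cite[Theorem 3]{BH}, we have $b(L \wr P) \le b(L)+1$, with equality only if $L$ appears in \cite[Tables 4 and 5]{BH}. It remains to find the groups in these tables with $b(L)>b$. There are none with $b(L)=2$. The entries with $b(L)=3$ satisfy $|T|>|\Gamma|^2$, and hence $b=3$, except for $S_5$ in degree $10$. The entries with $b(L)=4$ and $L \ne T$ are the other four members of $\mathcal{E}$.
\end{proof}

One of the groups in $\mathcal{E}$ needs a separate argument.

\begin{lem}\label{l:a6}
Suppose $L=\PGaL_2(9)$, $|\Gamma|=10$ and $|\overline{G}| \le 2^k$. Then $b(G) \le 4$.
\end{lem}

\begin{proof}
Here $A \cong C_2 \times C_2$. Let $C=\PSiL_2(9)/T$. The stabiliser in $L$ of three distinct points is generated by a conjugate of the field automorphism, which has three $2$-cycles on $\Gamma$. So $A$ has three regular orbits $O_1,O_2,O_3$ on $\Delta_4$. The tuples with exactly three distinct entries give further orbits $O_1',O_2',O_3'$ with stabiliser $C$.

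Let $K=\overline{G} \cap C^k$. This subgroup is invariant under permutation of the coordinates by $P$, and $|K||P| \le 2^k$. By Theorem \ref{t:known}(iii), there is a $3$-colouring $c$ of $[k]$ whose stabiliser $Q$ in $P$ has orbits of length at most $2$. For $Y \subseteq [k]$, write $Y'=[k] \setminus Y$, let $C^Y \le C^k$ be the subgroup supported on $Y$, and set
\[
\rho_1(Y)=\log|Q:Q_{(Y)}|, \qquad \rho_2(Y)=\log|C^YK:K|.
\]
These are the rank functions of two binary matroids on $[k]$.

We use a form of Shearer's inequality. If $\phi$ is a $P$-invariant submodular function on subsets of $[k]$ with $\phi(\emptyset)=0$, then $\phi(Y) \ge |Y|\phi([k])/k$. To see this, average the inequality
\[
\phi(Y) \ge \sum_{i \in Y}\big(\phi([i])-\phi([i-1])\big)
\]
over the images of $Y$ under $P$. Applying it to $Y \mapsto \log|P:P_{(Y)}|$ and to $\rho_2$, we get
\[
\log|Q|-\rho_1(Y') \le \log|P_{(Y')}| \le \frac{|Y|}{k}\log|P| \le \frac{|Y|}{k}(k-\log|K|) \le \rho_2(Y).
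\]
By Edmonds' matroid intersection theorem \cite{E}, the largest common independent set has size $\min_Y(\rho_1(Y')+\rho_2(Y))$. So there is a common independent set $Z$ of size $\log|Q|$. Then $Q_{(Z)}=1$, the set $Z$ meets each $Q$-orbit at most once, and $C^Z \cap K=1$.

Choose $x \in \Delta_4^k$ with $x_i \in O'_{c(i)}$ for $i \in Z$, and $x_i \in O_{c(i)}$ otherwise. Let $g \in \overline{G}$ fix $x$. The image of $g$ in $P$ preserves $c$ and $Z$, so it is trivial. Hence $g \in C^Z \cap K=1$, and Proposition \ref{p:red} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Only case (i) remains. Recall that $\beta(G) \ge b=b(T)$. By Theorem \ref{t:sol}, we may assume that $L \in \mathcal{E}$ and $\beta(G)=b$. Then $|\Delta_b|^k \ge |\overline{G}|>1$. But $|\Delta_b|=1$ for $A_5$ in degree $10$, and also for the sharply $3$-transitive groups $A_5$, $\LL_2(8)$ and $\LL_2(16)$. So $L=\PGaL_2(9)$, $b=3$ and $|\Delta_3|=2$. Now apply Lemma \ref{l:a6}.
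\end{proof}

The criterion in Theorem \ref{t:sol} can take a very simple form, as in the following family from \cite[Table 3]{BH}.

\begin{ex}
Let $T=\LL_2(q)$ with $q>27$ odd, and let the point stabiliser in $L$ be the normaliser of a non-split torus. We claim that
\[
b(G)=2 \iff G \cap \PGL_2(q)^k=T^k,
\]
and that $b(G)=3$ otherwise. Indeed, $b(T)=2$ and $b(\PGL_2(q))=3$ by \cite{B}, so $\PGL_2(q)$ acts trivially on $\Delta_2$. Hence $H=(G \cap \PGL_2(q)^k)/T^k$ acts trivially on $\Delta_2^k$. By \cite[Theorem 1]{BH}, the group $\PSiL_2(q)/T$ has at least five regular orbits on $\Delta_2$. Using these as the colours in Theorem \ref{t:known}(ii), we obtain a point of $\Delta_2^k$ whose stabiliser in $\overline{G}$ is exactly $H$.
\end{ex}

\section{Final remarks}\label{s:final}

We close with the examples promised in the introduction.

\begin{ex}
Let $L$ be arbitrary. Choose $m$ with $\reg(L,m) \ge 2$, and let $G=L \wr S_k$ with $k=\reg(L,m)+1$. Then $b(G)>m$ by \eqref{e:bc}. However,
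\[
|\overline{G}|^{1/k} \le |A|(k+1)/2 \le |A|\,\reg(L,m) \le \reg(T,m),
\]
so $\beta(G) \le m$.
\end{ex}

\begin{ex}
Let $L=S_d$ in its natural action, and let $G=L \wr S_k$ with $k=\binom{d}{2}+2$. Since $\reg(L,d)=\binom{d}{2}+1<k$, we have $b(G) \ge d+1$. On the other hand, $\reg(T,d-1) \ge \binom{d-1}{2}$, while $|\overline{G}|^{1/k} \sim 2k/e$ as $d \to \infty$. So for all large $d$ we have $\beta(G) \le d-1$, and thus $b(G)=\beta(G)+2$.
\end{ex}

\begin{ex}
Let $L=S^\ell{:}S_\ell$ be of diagonal type with $\ell \ge 3$, and let $P=C_k$. Let $G$ be generated by $T^k$, $P$ and the diagonal copy of $S_\ell$ in $L^k$. For large $k$ we have $|G|=|S|^{\ell k}\,\ell!\,k \le n^2$, so $b(G) \le 3$ by Theorem \ref{t:diag}. But $b(L \wr P) \ge \log_{|\Gamma|}|L|$, which tends to infinity with $\ell$ when $S$ is fixed.
\end{ex}

Two questions remain open. The first is whether $b(G)=\beta(G)+2$ forces $L=\Sym(\Gamma)$; Theorem \ref{t:main} proves this apart from finitely many possibilities for $L$. The second is whether $5$ can be replaced by $e$ in Theorem \ref{t:dist}.

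\end{document}
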